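\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Limit error distributions of Taylor schemes for SVEs]{Limit error distributions of Taylor schemes of every order for stochastic Volterra equations}
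\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider stochastic Volterra equations whose matrix kernel behaves like $u^{H-1/2}$ at the origin, with $H\in(0,1)$. For each $N\ge1$ we define an explicit scheme; the cases $N=1,2$ give the Euler and Milstein schemes. We prove that the error multiplied by $n^{NH}$ converges stably in law to the solution of a linear Volterra equation, with a forcing indexed by labelled forests with $N$ vertices. The coefficients need only be of class $C^N$, with a non-exploding solution. For the fractional kernel with $H\neq1/2$ we determine exactly when the limit vanishes. For the Milstein scheme the limit contains second derivatives of the coefficients, which corrects the limit equation in the preprint of Liu, Hu and Gao.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $W=(W^1,\dots,W^m)$ be a Brownian motion on a filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ with the usual conditions. This paper concerns the time discretization of the stochastic Volterra equation (SVE)
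\begin{equation}\label{sve}
X_t=X_0+\int_0^tK(t-s)b(X_s)\dd s+\sum_{j=1}^m\int_0^tK(t-s)\sigma_j(X_s)\dd W^j_s,\qquad 0\le t\le T,
\end{equation}
where $X_0\in\R^d$ and $b,\sigma_j:\R^d\to\R^d$. The model kernel is
\[
K_H(u)=u^{H-1/2}/\Gamma(H+1/2),\qquad u>0,\quad H\in(0,1).
\]
All kernels are set to zero on $(-\infty,0]$. We write $\sigma_0=b$, $W^0_t=t$ and $\eta_n(s)=\fl{ns}/n$.

The Euler scheme replaces $X_s$ on the right of \eqref{sve} by the numerical solution at time $\eta_n(s)$. Schemes of this type have strong order $H$, see \cite{LHH,RTY,Zh}. Fukasawa and Ugai \cite{FU} showed for $K=K_H$, $H\le1/2$, that the error multiplied by $n^H$ converges stably to the solution of a linear SVE. Nualart and Saikia \cite{NS} studied the variant in which the kernel is also discretized. Limit theorems for Euler schemes have since been obtained for diagonal kernels with $H\in(0,1)$ by Fukasawa and Hojo \cite{FH}, and for Mittag-Leffler matrix kernels by Dai, Zhang and Jin \cite{DZJ}.

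The Milstein scheme of Li, Huang and Hu \cite{LHH} and of Richard, Tan and Yang \cite{RTY} is
\begin{equation}\label{milstein}
\begin{split}
X^n_t&=X_0+\sum_{j=0}^m\int_0^tK(t-s)\Big(\sigma_j(X^n_{\eta_n(s)})+\nabla\sigma_j(X^n_{\eta_n(s)})M^n_s\Big)\dd W^j_s,\\
M^n_s&=\sum_{j=1}^m\int_0^sD_n(s,r)\sigma_j(X^n_{\eta_n(r)})\dd W^j_r,
\end{split}
\end{equation}
where $D_n(s,r)=K(s-r)-K(\eta_n(s)-r)$. For $K=K_H$ and $H<1/2$ its strong order is $2H$. The work closest to ours is that of Liu, Hu and Gao \cite{LHG}, who state a stable limit theorem for $n^{2H}(X-X^n)$ in this case, for coefficients with bounded first and second derivatives.

When $H$ is small, $2H$ is still a low order. We therefore continue the construction \eqref{milstein} to an arbitrary order $N$ and find the limit error distribution for every $N$. To our knowledge no such theorem was available for SVEs beyond the Milstein scheme. Fix an integer $N\ge1$.

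\begin{assumption}\label{A1}
The kernel $K:(0,T]\to\R^{d\times d}$ is locally absolutely continuous and $|K'(u)|\le Cu^{H-3/2}$ almost everywhere. Moreover, $K(u)/K_H(u)$ tends to a matrix $\Lambda$ as $u\downarrow0$.
\end{assumption}

\begin{assumption}\label{A2}
The functions $\sigma_0,\dots,\sigma_m$ are of class $C^N$, and \eqref{sve} has a continuous adapted solution on $[0,T]$.
\end{assumption}

The matrix $\Lambda$ may be singular. A solution exists, for instance, when the coefficients are Lipschitz. The next assumption is stronger than Assumption \ref{A2}; in the theorems it is needed only for the convergence of moments.

\begin{assumption}\label{A3}
The functions $\sigma_0,\dots,\sigma_m$ and their derivatives up to order $N$ are bounded and uniformly continuous.
\end{assumption}

We now define the scheme. Put $P_0f(x)=f(x)$ and
\[
P_kf(x;y_1,\dots,y_k)=\sum_{q=1}^k\frac1{q!}\sum_{\substack{k_1+\dots+k_q=k\\ k_1,\dots,k_q\ge1}}\nabla^qf(x)(y_{k_1},\dots,y_{k_q}).
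\]
This is the coefficient of $\varepsilon^k$ in the Taylor expansion of $f(x+\varepsilon y_1+\dots+\varepsilon^ky_k)$. Fix an integer $\ell\ge0$ such that
\begin{equation}\label{ell}
(\ell+1)H<\min\{H+\tfrac12,\,1\}.
\end{equation}
It is the number of levels by which the drift is delayed below. The value $\ell=0$ is always allowed, and $\ell=1$ is allowed when $H<1/2$. With the convention $S^{n,k}_j=0$ for $k<0$, the \emph{scheme of order $N$} is
\begin{align}
X^n_t&=X_0+\sum_{j=0}^m\int_0^tK(t-s)\sum_{k=0}^{N-1}S^{n,k}_j(s)\dd W^j_s,\label{scheme}\\
S^{n,k}_j(s)&=P_k\sigma_j\big(X^n_{\eta_n(s)};M^{n,1}_s,\dots,M^{n,k}_s\big),\label{defS}\\
M^{n,k}_s&=\sum_{j=1}^m\int_0^sD_n(s,r)S^{n,k-1}_j(r)\dd W^j_r+\int_0^sD_n(s,r)S^{n,k-1-\ell}_0(r)\dd r.\label{defM}
\end{align}
It is explicit: on each grid interval one obtains in turn $S^{n,0},M^{n,1},S^{n,1},\dots,S^{n,N-1}$ and then $X^n$. For $N=1$ it is the Euler scheme, and for $N=2$, $\ell=1$ it is exactly \eqref{milstein}. Like \eqref{milstein}, it uses iterated stochastic integrals. We do not address their simulation or its cost.

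The limit is described by forests. Let $\FF_0=\{\emptyset\}$. For $k\ge1$ let $\FF_k$ be the finite set of sequences
\[
\tau=\big((j_1,\tau_1),\dots,(j_q,\tau_q)\big),\qquad j_i\in\{1,\dots,m\},\quad \tau_i\in\FF_{k_i-1},\quad k_i\ge1,\quad k_1+\dots+k_q=k.
\]
Thus $\tau$ is an ordered forest with $k$ labelled vertices. Its $i$th tree has a root labelled $j_i$, to which the forest $\tau_i$ is attached. Let $\mathsf W$ be a two-sided $m$-dimensional Brownian motion, and put
\[
\Delta(u,v)=K_H(u-v)-K_H(\fl u-v).
\]
Starting from $F_{j,\emptyset}=\sigma_j$ for $0\le j\le m$ and $\xi_\emptyset=1$, define
\begin{equation}\label{trees}
F_{j,\tau}=\frac1{q!}\nabla^q\sigma_j\big(\Lambda F_{j_1,\tau_1},\dots,\Lambda F_{j_q,\tau_q}\big),\qquad
\xi_\tau(u)=\prod_{i=1}^q\int_{-\infty}^u\Delta(u,v)\xi_{\tau_i}(v)\dd\mathsf W^{j_i}_v .
\end{equation}
For $\tau,\tau'\in\FF_N$ set
\[
a_\tau=\int_0^1\E\,\xi_\tau(u)\dd u,\qquad
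c_{\tau\tau'}=\int_0^1\E\big[(\xi_\tau(u)-a_\tau)(\xi_{\tau'}(u)-a_{\tau'})\big]\dd u,\qquad
\mu_j=\sum_{\tau\in\FF_N}a_\tau F_{j,\tau}.
\]
The numbers $a_\tau$ and $c_{\tau\tau'}$ depend only on $H$ and the forests. Replacing $\mathsf W$ by $-\mathsf W$ shows that $a_\tau=0$ when $N$ is odd.

Let $\cC_0^\lambda$ be the space of $\lambda$-H\"older functions $[0,T]\to\R^d$ that vanish at $0$. Stable convergence of $U^n$ to $U$ means that $\E[Yf(U^n)]\to\E[Yf(U)]$ for all bounded $\cF$-measurable $Y$ and all bounded continuous $f$.

\begin{thm}\label{t.main}
Suppose that Assumptions \ref{A1} and \ref{A2} and condition \eqref{ell} hold, and let $0<\lambda<H$. Then $U^n=n^{NH}(X-X^n)$ converges stably in law in $\cC_0^\lambda$ to the unique continuous adapted solution of
\begin{equation}\label{limit}
\begin{split}
U_t={}&\sum_{j=0}^m\int_0^tK(t-s)\big(\nabla\sigma_j(X_s)U_s+\mu_j(X_s)\big)\dd W^j_s\\
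&+\sum_{j=1}^m\sum_{\tau\in\FF_N}\int_0^tK(t-s)F_{j,\tau}(X_s)\dd B^{j,\tau}_s .
\end{split}
\end{equation}
Here $B$ is a Brownian motion on an extension of the probability space, independent of $\cF$, with $\langle B^{j,\tau},B^{j',\tau'}\rangle_t=\delta_{jj'}c_{\tau\tau'}t$.

If Assumption \ref{A3} holds, then also $\E f(U^n)\to\E f(U)$ for every continuous $f:\cC_0^\lambda\to\R$ of polynomial growth. In particular, for all $p\ge1$,
\[
\lim_{n\to\infty}n^{NH}\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_{L^p}=\Big\|\sup_{t\le T}|U_t|\Big\|_{L^p}<\infty .
\]
\end{thm}

Our second result says exactly when the order $NH$ is sharp.

\begin{thm}\label{t.sharp}
In Theorem \ref{t.main} let $K=K_HI_d$ with $H\neq1/2$, and put
\[
\mathcal Z=\big\{x\in\R^d:\ \mu_0(x)=0\ \text{ and }\ F_{j,\tau}(x)=0\ \text{ for all }1\le j\le m,\ \tau\in\FF_N\big\}.
\]
Then, up to a null set,
\[
\{U\equiv0\}=\{X_t\in\mathcal Z\text{ for all }t\in[0,T]\}.
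\]
If this event has probability one, then $n^{NH}\sup_t|X_t-X^n_t|\to0$ in probability. Otherwise
\[
\liminf_{n\to\infty}n^{NH}\Big\|\sup_{t\le T}|X_t-X^n_t|\Big\|_{L^p}>0\qquad\text{for all }p\ge1 .
\]
\end{thm}

For example, if $d=m=1$, the forest consisting of a single chain has $F_{1,\tau}=(\sigma_1')^N\sigma_1$. So the order is exactly $NH$, for every $N$, as soon as $\sigma_1(X_0)\sigma_1'(X_0)\ne0$.

To make the first two orders explicit, let $\kappa=1/(\Gamma(2H+1)\sin\pi H)$. For $N=1$ one has $\mu_j=0$ and $c_{\tau\tau'}=\delta_{\tau\tau'}\kappa/(2H+1)$, in agreement with \cite{FH,FU}. For $N=2$ put
\begin{gather*}
\varphi(u,v)=\frac\kappa2\Big(|u-\fl v|^{2H}+|\fl u-v|^{2H}-|u-v|^{2H}-|\fl u-\fl v|^{2H}\Big),\qquad \gamma=\frac{\kappa^2}{2(4H+1)},\\
\alpha=\int_0^1\!\!\int_{-\infty}^u\Delta(u,v)^2\varphi(v,v)\dd v\dd u,\qquad
\beta=\int_0^1\!\!\int_{-\infty}^u\Delta(u,v)^2\varphi(u,v)\dd v\dd u,\\
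A_{jki}=\nabla\sigma_j\nabla\sigma_k\,\sigma_i,\qquad G_{jki}=\nabla^2\sigma_j(\sigma_k,\sigma_i),\qquad G_j=\sum_{i=1}^mG_{jii}.
\end{gather*}

\begin{cor}\label{c.milstein}
For $K=K_HI_d$ and $N=2$, in particular for the Milstein scheme \eqref{milstein} with $H<1/2$, equation \eqref{limit} can be written as
\begin{equation}\label{limit2}
\begin{split}
U_t={}&\sum_{j=0}^m\int_0^tK_H(t-s)\Big(\nabla\sigma_j(X_s)U_s+\frac{\kappa}{2(2H+1)}G_j(X_s)\Big)\dd W^j_s\\
&+\sum_{i,j,k=1}^m\int_0^tK_H(t-s)\Big(\sqrt\alpha\,A_{jki}(X_s)+\frac{\beta}{\sqrt\alpha}\,G_{jki}(X_s)\Big)\dd B^{jki}_s\\
&+\sqrt{\gamma-\beta^2/\alpha}\sum_{i,j,k=1}^m\int_0^tK_H(t-s)G_{jki}(X_s)\dd\bar B^{jki}_s\\
&+\frac{H\kappa}{(2H+1)\sqrt{4H+1}}\sum_{j=1}^m\int_0^tK_H(t-s)G_j(X_s)\dd\hat B^j_s,
\end{split}
\end{equation}
where $(B,\bar B,\hat B)$ is a standard Brownian motion independent of $\cF$.
\end{cor}

\begin{rem}
This remark refers to the December 2024 arXiv version of \cite{LHG}; we have not seen the journal version. The limit equation in Theorem 1.1 there has the form of \eqref{limit2} with all terms containing $G$ deleted. That form is correct for affine coefficients, but not in general. Take $d=m=1$, $\sigma_1\equiv1$, $b=\cos$ and $X_0=0$. The equation of \cite{LHG} gives $U\equiv0$, whereas \eqref{limit2} reads
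\[
U_t=-\int_0^tK_H(t-s)\Big(U_s\sin X_s+\frac{\kappa}{2(2H+1)}\cos X_s\Big)\dd s ,
\]
and almost surely this solution is not identically zero. The discrepancy comes from the lemma on the Taylor remainder in Section 3.4 of \cite{LHG}. Its estimates show that the part of the normalized remainder which is quadratic in $X^n_s-X^n_{\eta_n(s)}$ is bounded, not that it tends to zero.
\end{rem}

Our overall strategy is to linearize the error and to prove a limit theorem for its driving terms. For ordinary stochastic differential equations this goes back to Kurtz and Protter \cite{KP} and Jacod and Protter \cite{JP}. Yan \cite{Yan} applied it to the Milstein scheme, and it was carried over to SVEs in \cite{FU}. Growth conditions were removed by localization in \cite{PQS}. Taylor schemes of any order are classical for such equations \cite{KlP}, and their error was studied for scalar equations driven by fractional Brownian motion in \cite{GN}. Butcher's tree expansions \cite{But} were adapted to rough Volterra equations in \cite{BK,HTW}. Cuchiero, Hager, Pachschw\"oll and Pelizzari \cite{CHPP} recently derived stochastic Taylor expansions for SVEs about the initial time, and applied them to weak approximation of the kernel.

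The proofs in \cite{FU,LHG} compute quadratic variations term by term, which is impractical for general $N$. We show instead that the local error is asymptotically a combination of the processes $\xi_\tau$ run at speed $n$, with frozen coefficients. The ergodic theorem then gives all the quadratic variations at once. Theorem \ref{t.sharp} rests on the linear independence of the highest Wiener chaos components of these processes.

Section \ref{s2} contains the estimates and the freezing lemma. The two theorems and the corollary are proved in Section \ref{s3}.

\section{Technical lemmas}\label{s2}

Assumption \ref{A1} and \eqref{ell} are in force throughout. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, always with $2\le p<\infty$, and $\|Y\|_{p,T}=\sup_{t\le T}\|Y_t\|_p$. Constants $C$ may depend on $p$ and on the data, but not on $n$ or on time variables. Fix $\rho$ with
\[
(\ell+1)H<\rho<\min\{H+\tfrac12,1\}.
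\]
Put $w(u)=u^{(2H-1)\wedge0}$. This function is nonincreasing and integrable on $(0,T]$, and $|K|^2\le Cw$ there. Put also
\[
\Delta_n(s,r)=\sqrt n\,\Delta(ns,nr)=n^H\big(K_H(s-r)-K_H(\eta_n(s)-r)\big).
\]
The Mandelbrot--Van Ness identity (see \cite[Theorem 1.3.1]{Mis}) states that
\begin{equation}\label{mvn}
\int_\R\big(K_H(u-v)-K_H(u'-v)\big)^2\dd v=\kappa|u-u'|^{2H}.
\end{equation}
Hence $\int\Delta(u,v)^2\dd v\le\kappa$ and $\int\Delta_n(s,r)^2\dd r\le\kappa$.

\begin{lem}\label{l.kernel}
Let $0\le s\le t\le T$.
\begin{enumerate}
\item[(i)] $\int_0^t|K(t-r)-K(s-r)|^2\dd r\le C(t-s)^{2H}$ and $\int_0^t|K(t-r)-K(s-r)|\dd r\le C(t-s)^\rho$.
\item[(ii)] $\int_0^t|K(t-\eta_n(r))-K(t-r)|^2\dd r\le Cn^{-2H}$.
\item[(iii)] $\int_{-\infty}^{s-h}\Delta_n(s,r)^2\dd r\le C(nh)^{2H-2}$ whenever $nh\ge2$.
\item[(iv)] $\sup_{s\le T}\int_0^s|n^HD_n(s,r)-\Delta_n(s,r)\Lambda|^2\dd r\to0$ as $n\to\infty$.
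\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be one of $K$, $K_H$ and $E=K-K_H\Lambda$. On its domain, $|J(u)|\le Cu^{H-1/2}$ and $|J'(u)|\le Cu^{H-3/2}$. So for $u>0$ and $0\le h'\le h$,
\[
|J(u+h')-J(u)|\le C\psi_h(u),\qquad \psi_h(u)=\big(u^{H-1/2}+h^{H-1/2}\big)\one_{\{u\le h\}}+hu^{H-3/2}\one_{\{u>h\}}.
\]
We have $\int_0^\infty\psi_h^2=Ch^{2H}$. Since $u^{H-3/2}\le Cu^{\rho-2}$ on $(0,T]$, we also have $\int_0^T\psi_h\le Ch^\rho$ for $h\le T$. This gives (ii). It also gives (i), where the range $s<r<t$ is bounded directly by $|K(u)|\le Cu^{H-1/2}$.

In (iii), $\eta_n(s)-r>h/2\ge1/n$. So the integral is at most $Cn^{2H-2}\int_{h/2}^\infty u^{2H-3}\dd u$.

The integrand in (iv) is $n^{2H}|E(s-r)-E(\eta_n(s)-r)|^2$. Let $R\ge2$. As in (iii), the range $r\le s-R/n$ contributes at most $CR^{2H-2}$. The remaining range contributes at most $4n^{2H}\int_0^{R/n}|E|^2$, which tends to $0$ because $E(u)=o(u^{H-1/2})$. Let $n\to\infty$ and then $R\to\infty$.
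\end{proof}

For deterministic $g$ and progressively measurable $Z$, the Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\int g(r)Z(r)\dd W^j_r\Big\|_p^2\le C\int|g(r)|^2\,\|Z(r)\|_p^2\dd r .
\end{equation}
This holds on any interval if $j\ge1$. By the Cauchy--Schwarz inequality it holds on subintervals of $[0,T]$ if $j=0$. For $Z=(Z_0,\dots,Z_m)$ write
\[
\cK[Z]_t=\sum_{j=0}^m\int_0^tK(t-s)Z_j(s)\dd W^j_s .
\]
By \eqref{bdg} and Lemma \ref{l.kernel}(i),
\begin{equation}\label{Kbound}
\|\cK[Z]_t\|_p^2\le C\int_0^tw(t-s)\|Z(s)\|_p^2\dd s,\qquad
\|\cK[Z]_t-\cK[Z]_s\|_p\le C|t-s|^H\|Z\|_{p,T}.
\end{equation}
If $\|Z\|_{p,T}\le c_p$ for all $p$, Kolmogorov's criterion gives a version of $\cK[Z]$ in $\cC_0^\lambda$ for every $\lambda<H$. All moments of its H\"older norm are then bounded in terms of the $c_p$.

By stopping, $\cK[Z]$ also has such a version whenever $Z$ has bounded paths. It inherits the \emph{locality} of the It\^o integral: on the event that $Z=Z'$ on $[0,t)$, almost surely $\cK[Z]=\cK[Z']$ on $[0,t]$. Each $M^{n,k}_s$ has the form $\cK[Z]_s-\cK[Z]_{\eta_n(s)}$. By induction over the grid intervals, \eqref{scheme}--\eqref{defM} therefore define processes with bounded paths under Assumption \ref{A2}. We use \eqref{defS} and \eqref{defM} also for $k=N$, although this level is not part of the scheme.

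\begin{lem}\label{l.gronwall}
\begin{enumerate}
\item[(i)] Let $f\ge0$ be bounded on $[0,T]$, and suppose that
\[
f(t)\le a+c\int_0^tw(t-s)\sup_{r\le s}f(r)\dd s .
\]
Then $f\le Ca$, where $C$ depends only on $c,H,T$.
\item[(ii)] Let $\theta\le T$ be a stopping time and $Y$ a continuous adapted process. Suppose that $Y=\cK[Z]$ on $[0,\theta]$ and $|Z|\le c|Y|$ on $[0,\theta)$, with $c$ a constant. Then $Y=0$ on $[0,\theta]$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $R$ with $c\int_0^Tw(u)e^{-Ru}\dd u\le1/2$. Then $A=\sup_te^{-Rt}f(t)$ satisfies $A\le a+A/2$, which proves (i). For (ii), we may assume by further stopping that $Y$ is bounded on $[0,\theta]$. By locality and \eqref{Kbound}, $f(t)=\E[|Y_t|^2\one_{\{t\le\theta\}}]$ satisfies (i) with $a=0$.
\end{proof}

In the rest of this section Assumption \ref{A3} holds. Then every $F_{j,\tau}$ with $\tau\in\FF_k$, $k\le N$, is bounded and uniformly continuous.

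\begin{lem}\label{l.exist}
Equations \eqref{sve} and \eqref{limit} have unique continuous adapted solutions. For all $p$,
\[
\|X_t-X_s\|_p+\|U_t-U_s\|_p\le C|t-s|^H .
\]
\end{lem}

\begin{proof}
The process $B$ is a linear image of a standard Brownian motion, which we may append to $W$. By \eqref{Kbound}, the right sides of both equations define contractions for the norm $\sup_te^{-Rt}\|\cdot\|_p$ when $R$ is large. The increment bound follows from \eqref{Kbound}, and uniqueness from Lemma \ref{l.gronwall}(ii).
\end{proof}

\begin{lem}\label{l.size}
For $0\le j\le m$ and all $p$,
\[
\|S^{n,k}_j\|_{p,T}\le Cn^{-kH}\quad(0\le k\le N),\qquad \|M^{n,k}\|_{p,T}\le Cn^{-kH}\quad(1\le k\le N).
\]
The $\mathrm dr$-integral in \eqref{defM} is $o(n^{-kH})$ in $\|\cdot\|_{p,T}$. Moreover,
\begin{equation}\label{increment}
X^n_s-X^n_{\eta_n(s)}=\sum_{k=1}^NM^{n,k}_s+r^n_s,\qquad \|r^n\|_{p,T}\le Cn^{-(N+1)H}.
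\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$, for all $p$ simultaneously. The process $S^{n,0}_j$ is bounded. Suppose that the bounds hold below level $k$. By \eqref{bdg} and Lemma \ref{l.kernel}(i), the stochastic integrals in \eqref{defM} are $O(n^{-H}n^{-(k-1)H})$. The $\mathrm dr$-integral is $O(n^{-\rho}n^{-(k-1-\ell)H})$, which is $o(n^{-kH})$ by the choice of $\rho$. H\"older's inequality in \eqref{defS} then gives the bound on $S^{n,k}_j$.

Comparing \eqref{scheme} with \eqref{defM} gives the identity in \eqref{increment}, with
\[
r^n_s=\sum_{N-\ell\le k\le N-1}\int_0^sD_n(s,r)S_0^{n,k}(r)\dd r .
\]
Thus $\|r^n\|_{p,T}\le Cn^{-\rho-(N-\ell)H}\le Cn^{-(N+1)H}$.
\end{proof}

Let $\omega$ be a bounded nondecreasing modulus of continuity common to the $\sigma_j$ and their derivatives up to order $N$. By Markov's inequality, $\|\omega(|Y^n|)\|_{p,T}\to0$ whenever $\|Y^n\|_{p,T}\to0$.

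\begin{lem}\label{l.taylor}
For $0\le j\le m$ and all $p$, we have $n^{NH}\big\|\sigma_j(X^n)-\sum_{k=0}^NS^{n,k}_j\big\|_{p,T}\to0$.
\end{lem}

\begin{proof}
Put $x=X^n_{\eta_n(s)}$ and $y=X^n_s-x$. Taylor's formula gives
\[
\Big|\sigma_j(x+y)-\sum_{q=0}^N\frac1{q!}\nabla^q\sigma_j(x)(y,\dots,y)\Big|\le C\omega(|y|)\,|y|^N .
\]
By Lemma \ref{l.size}, $\|y\|_p\le Cn^{-H}$ for all $p$. So the right side is $o(n^{-NH})$ in $\|\cdot\|_{p,T}$.

Now insert \eqref{increment} in the Taylor polynomial and expand by multilinearity. Give $M^{n,k}$ the weight $k$ and $r^n$ the weight $N+1$. For $k\le N$, the terms of total weight $k$ add up to $S^{n,k}_j(s)$. Every other term is $O(n^{-(N+1)H})$ by H\"older's inequality.
\end{proof}

\begin{lem}\label{l.ergodic}
Each $\xi_\tau$ is well defined, has a progressively measurable version, and satisfies $\sup_{u\in\R}\|\xi_\tau(u)\|_p<\infty$ for all $p$. If $\xi=\xi_\tau$ or $\xi=\xi_\tau\xi_{\tau'}$, then
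\[
\frac1R\int_0^R\xi(u)\dd u\longrightarrow\int_0^1\E\,\xi(u)\dd u\qquad\text{in }L^2\text{ as }R\to\infty .
\]
\end{lem}

\begin{proof}
We use induction on the number of vertices. The moment bound follows from \eqref{bdg}, \eqref{mvn} and H\"older's inequality. If $u,u'$ lie in the same interval $[i,i+1)$, $i\in\mathbb Z$, then
\[
\Delta(u,v)-\Delta(u',v)=K_H(u-v)-K_H(u'-v).
\]
So the factors in \eqref{trees} have increments $O(|u-u'|^H)$ in every $L^p$ there. They therefore have adapted versions that are continuous on each such interval.

The paths $(\mathsf W_{k+u}-\mathsf W_k)_{0\le u\le1}$, $k\in\mathbb Z$, form an i.i.d.\ sequence. Since $\Delta(u+1,v+1)=\Delta(u,v)$, the variable $\int_i^{i+1}\xi(u)\dd u$ is a fixed measurable function of the $i$th shift of this sequence. These variables thus form a stationary ergodic sequence in $L^2$, and the mean ergodic theorem applies.
\end{proof}

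We now enlarge the probability space and extend $W^1,\dots,W^m$ to negative times by a Brownian motion independent of $\cF$. The filtration is enlarged by this past. Let $\xi^n_\tau(s)$ be the variable $\xi_\tau(ns)$ computed from the Brownian motion $\mathsf W_u=\sqrt n\,W_{u/n}$. The process $\xi^n_\tau$ is adapted, its moments are bounded uniformly in $n$ and $s$, and
\begin{equation}\label{xin}
\xi^n_\tau(s)=\prod_{i=1}^q\int_{-\infty}^s\Delta_n(s,r)\xi^n_{\tau_i}(r)\dd W^{j_i}_r .
\end{equation}

Call a sequence of progressively measurable processes $R^n$ \emph{negligible} if, for all $p$ and all $\delta>0$,
\[
\sup_n\|R^n\|_{p,T}<\infty\qquad\text{and}\qquad\sup_{\delta\le s\le T}\|R^n_s\|_p\to0 .
\]
We write $Y^n\simeq\tilde Y^n$ if $Y^n-\tilde Y^n$ is negligible. By H\"older's inequality, a negligible sequence stays negligible after multiplication by processes whose moments of every order are uniformly bounded.

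\begin{lem}[Freezing]\label{l.freeze}
Let $f:\R^d\to\R^d$ be bounded and uniformly continuous, let $\tau$ be a forest, let $R^n$ be negligible, and let $1\le j\le m$. Then
\[
n^H\int_0^sD_n(s,r)\big(f(X_r)\xi^n_\tau(r)+R^n_r\big)\dd W^j_r\ \simeq\ \Lambda f(X_s)\int_{-\infty}^s\Delta_n(s,r)\xi^n_\tau(r)\dd W^j_r .
\]
\end{lem}

\begin{proof}
Both sides have uniformly bounded moments by \eqref{bdg}. Fix $\delta>0$ and $0<h\le\delta/2$. We make four changes and use \eqref{bdg} to bound their cost in $L^p$, uniformly in $s\in[\delta,T]$.
\begin{enumerate}
\item On the left, replace $n^HD_n$ by $\Delta_n\Lambda$. The cost is $o(1)$ by Lemma \ref{l.kernel}(iv).
\item Restrict both integrals to $[s-h,s]$. For large $n$ the cost is at most $C(nh)^{H-1}$, by Lemma \ref{l.kernel}(iii).
\item Delete $R^n$. The cost is at most $C\sup_{r\ge\delta/2}\|R^n_r\|_p=o(1)$.
\item Replace $f(X_r)$ on the left and $f(X_s)$ on the right by $f(X_{s-h})$. The cost is at most $C\epsilon(h)$, where $\epsilon(h)=\sup_{|r-r'|\le h}\|f(X_r)-f(X_{r'})\|_{2p}$.
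\end{enumerate}
Since $f(X_{s-h})$ is known at time $s-h$, it can be taken out of the stochastic integral, and the two resulting expressions are equal. So the supremum over $s\in[\delta,T]$ of the $L^p$ distance between the two sides has upper limit at most $C\epsilon(h)$. By Lemma \ref{l.exist}, $\epsilon(h)\to0$ as $h\to0$.
\end{proof}

\section{Proof of the main results}\label{s3}

Assumption \ref{A3} holds in Sections \ref{s31}--\ref{s33}. It is removed in Section \ref{s34}.

\subsection{Decomposition and tightness of the normalized error}\label{s31}

\begin{lem}\label{l.tight}
For all $p$ we have $\|U^n_t-U^n_s\|_p\le C|t-s|^H$. Consequently $\sup_n\E\|U^n\|_{\cC_0^\lambda}^p<\infty$, and $(U^n)$ is tight in $\cC_0^\lambda$, for every $\lambda<H$. Moreover, $U^n=\cK[Z^n]$ with
\begin{equation}\label{Zn}
Z^n_j\simeq\nabla\sigma_j(X)U^n+n^{NH}S^{n,N}_j,\qquad0\le j\le m .
\end{equation}
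\end{lem}

\begin{proof}
Subtracting \eqref{scheme} from \eqref{sve} gives $U^n=\cK[Z^n]$, where
\[
Z^n_j=n^{NH}\big(\sigma_j(X)-\sigma_j(X^n)\big)+n^{NH}S^{n,N}_j+n^{NH}\Big(\sigma_j(X^n)-\sum_{k=0}^NS^{n,k}_j\Big).
\]
By Lemmas \ref{l.size} and \ref{l.taylor}, $\|Z^n\|_{p,T}$ is finite for each $n$, and $\|Z^n(s)\|_p\le C\|U^n_s\|_p+C$. Hence \eqref{Kbound} and Lemma \ref{l.gronwall}(i) give $\|U^n\|_{p,T}\le C$. It follows that $\|Z^n\|_{p,T}\le C$, and \eqref{Kbound} yields the increment bound. Kolmogorov's criterion bounds the moments of the H\"older norms. Tightness follows because $\cC_0^{\lambda'}$ embeds compactly in $\cC_0^\lambda$ for $\lambda<\lambda'<H$.

The first term of $Z^n_j$ differs from $\nabla\sigma_j(X)U^n$ by at most $C\omega(n^{-NH}|U^n|)|U^n|$, which tends to $0$ in $\|\cdot\|_{p,T}$. The last term tends to $0$ by Lemma \ref{l.taylor}. This proves \eqref{Zn}.
\end{proof}

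\begin{lem}\label{l.forest}
For $0\le k\le N$ and $0\le j\le m$,
\[
n^{kH}S^{n,k}_j(s)\simeq\sum_{\tau\in\FF_k}F_{j,\tau}(X_s)\,\xi^n_\tau(s).
\]
\end{lem}

\begin{proof}
By Lemmas \ref{l.exist} and \ref{l.tight}, $\sup_s\|X^n_{\eta_n(s)}-X_s\|_p\to0$. Hence
\begin{equation}\label{coef}
\nabla^q\sigma_j(X^n_{\eta_n(s)})\simeq\nabla^q\sigma_j(X_s),\qquad0\le q\le N .
\end{equation}
This proves the case $k=0$. Suppose that the claim holds below level $k$, and let $1\le k'\le k$. By Lemma \ref{l.size}, the $\mathrm dr$-integral in $n^{k'H}M^{n,k'}$ is negligible. Applying Lemma \ref{l.freeze} to the stochastic integrals gives
\[
n^{k'H}M^{n,k'}_s\simeq\sum_{i=1}^m\sum_{\tau\in\FF_{k'-1}}\Lambda F_{i,\tau}(X_s)\int_{-\infty}^s\Delta_n(s,r)\xi^n_\tau(r)\dd W^i_r .
\]
Insert this and \eqref{coef} in \eqref{defS}, and expand by multilinearity. The resulting sum runs over $q$, over $k_1+\dots+k_q=k$, and over the pairs $(j_i,\tau_i)$ with $\tau_i\in\FF_{k_i-1}$. That is, it runs over $\tau\in\FF_k$. By \eqref{trees} and \eqref{xin}, the term indexed by $\tau$ is $F_{j,\tau}(X_s)\xi^n_\tau(s)$.
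\end{proof}

For $0\le j\le m$ and $\tau\in\FF_N$ put
\[
V^{n,j,\tau}_t=\int_0^t\xi^n_\tau(s)\dd W^j_s,\qquad V^{j,\tau}_t=a_\tau W^j_t+B^{j,\tau}_t,\qquad\text{with } B^{0,\tau}=0 .
\]
Define
\[
\cT(Y,V)_t=\sum_{j=0}^m\int_0^tK(t-s)\Big(\nabla\sigma_j(X_s)Y_s\dd W^j_s+\sum_{\tau\in\FF_N}F_{j,\tau}(X_s)\dd V^{j,\tau}_s\Big),
\]
and likewise with $V^n$ in place of $V$. Equation \eqref{limit} says that $U=\cT(U,V)$. Lemmas \ref{l.tight} and \ref{l.forest} give
\begin{equation}\label{decomp}
U^n=\cT(U^n,V^n)+\cR^n,
\end{equation}
where $\cR^n=\cK[R^n]$ with $R^n$ negligible. Since $w$ is nonincreasing, \eqref{Kbound} gives, for every $\delta>0$,
\[
\|\cR^n\|_{2,T}^2\le C\int_0^\delta w(u)\dd u+C\sup_{\delta\le s\le T}\|R^n_s\|_2^2 .
\]
Therefore $\|\cR^n\|_{2,T}\to0$.

\subsection{The limit of $V^n$}\label{s32}

\begin{lem}\label{l.clt}
The finite-dimensional distributions of $V^n$ converge stably to those of $V$.
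\end{lem}

\begin{proof}
The family $(\xi^n_\tau(s))_{\tau,s}$ has the law of $(\xi_\tau(ns))_{\tau,s}$. So Lemma \ref{l.ergodic} gives, in $L^2$ and for each $t$,
\[
\int_0^t\big(\xi^n_\tau(s)-a_\tau\big)\dd s\to0,\qquad
\int_0^t\big(\xi^n_\tau(s)-a_\tau\big)\big(\xi^n_{\tau'}(s)-a_{\tau'}\big)\dd s\to c_{\tau\tau'}t .
\]
The first limit shows that $V^{n,0,\tau}_t\to V^{0,\tau}_t$ in $L^2$. For $i,j,j'\ge1$, the continuous martingales $B^{n,j,\tau}=V^{n,j,\tau}-a_\tau W^j$ satisfy
\[
\langle B^{n,j,\tau},W^i\rangle_t\to0,\qquad\langle B^{n,j,\tau},B^{n,j',\tau'}\rangle_t\to\delta_{jj'}c_{\tau\tau'}t .
\]
We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. It says that continuous martingales started at $0$, whose bracket matrices converge in probability to $t\Sigma$ for each $t$, converge in law to the Brownian motion with covariance matrix $\Sigma$. Hence $(W,B^n)\to(W,B)$ in law in the uniform topology on $[0,T]$, with $B$ independent of $W$.

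Let $f$ be a bounded continuous function of finitely many values of the path. Let $Y$ be bounded and $\cF$-measurable, and put $\tilde Y=\E[Y\mid W_t,\,0\le t\le T]$. The process $V^n$ is a function of $(W_t)_{t\le T}$, and the part of $W$ at negative times is independent of $\cF$. So $\E[Yf(V^n)]=\E[\tilde Yf(V^n)]$. Similarly $\E[Yf(V)]=\E[\tilde Yf(V)]$. Approximating $\tilde Y$ in $L^1$ by bounded continuous functions of $(W_t)_{0\le t\le T}$, we obtain $\E[Yf(V^n)]\to\E[Yf(V)]$.
\end{proof}

\subsection{Identification of the limit}\label{s33}

\begin{lem}\label{l.fdd}
The finite-dimensional distributions of $U^n$ converge stably to those of $U$.
\end{lem}

\begin{proof}
Put $U^\infty=U$, $V^\infty=V$ and $\cR^\infty=0$, so that \eqref{decomp} holds for $n\le\infty$. For an integer $\nu\ge1$, define $\cT_\nu$ like $\cT$, with $K(t-s)$, $X_s$, $Y_s$ replaced by $K(t-\eta_\nu(s))$, $X_{\eta_\nu(s)}$, $Y_{\eta_\nu(s)}$. Put
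\[
\epsilon_\nu=\sup_{n\le\infty}\|\cT(U^n,V^n)-\cT_\nu(U^n,V^n)\|_{2,T}.
\]
We claim that $\epsilon_\nu\to0$. Indeed, $U^n$ and $\xi^n_\tau$ have uniformly bounded moments. So by \eqref{bdg} and Lemma \ref{l.kernel}(ii), the change of kernel costs $O(\nu^{-H})$. The change in $U^n$ costs $O(\nu^{-H})$ by Lemmas \ref{l.exist} and \ref{l.tight}. The change in $X$ costs $o(1)$, uniformly in $n$, by Lemma \ref{l.exist} and the uniform continuity of $\nabla\sigma_j$ and $F_{j,\tau}$.

For $n\le\infty$ let $U^{n,\nu}$ solve $U^{n,\nu}=\cT_\nu(U^{n,\nu},V^n)$. This is an explicit recursion over the points $i/\nu$, and $\|U^{n,\nu}\|_{2,T}<\infty$ by induction over these points. The difference $e=U^n-U^{n,\nu}$ satisfies
\[
e_t=\sum_{j=0}^m\int_0^tK(t-\eta_\nu(s))\nabla\sigma_j(X_{\eta_\nu(s)})e_{\eta_\nu(s)}\dd W^j_s+(\cT-\cT_\nu)(U^n,V^n)_t+\cR^n_t .
\]
Since $|K(t-\eta_\nu(s))|^2\le Cw(t-s)$, \eqref{bdg} and Lemma \ref{l.gronwall}(i) give
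\begin{equation}\label{coarse}
\|U^n-U^{n,\nu}\|_{2,T}\le C\big(\epsilon_\nu+\|\cR^n\|_{2,T}\big),\qquad n\le\infty,
\end{equation}
with $C$ independent of $n$ and $\nu$.

Fix $\nu$ and times $t_1,\dots,t_r$. The vector $(U^{n,\nu}_{t_1},\dots,U^{n,\nu}_{t_r})$ is a continuous function of the values of $X$, $W$ and $V^n$ at finitely many times, and this function does not depend on $n$. Stable convergence holds jointly with any $\cF$-measurable random vector. So by Lemma \ref{l.clt}, this vector converges stably to $(U^{\infty,\nu}_{t_1},\dots,U^{\infty,\nu}_{t_r})$. Now test against bounded Lipschitz functions, use \eqref{coarse}, and let $n\to\infty$ and then $\nu\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{s34}

Suppose first that Assumption \ref{A3} holds. Let $\lambda<\lambda'<H$. All our processes take values in the closure of $\cC_0^{\lambda'}$ in $\cC_0^\lambda$. This space is separable, and its Borel sets are generated by the evaluation maps.

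Let $Y\ge0$ be bounded and $\cF$-measurable with $\E Y=1$. Under the measure $Y\dd\PP$, the laws of $U^n$ are tight by Lemma \ref{l.tight}. By Lemma \ref{l.fdd}, their finite-dimensional marginals converge to those of $U$. This proves stable convergence. The moment bounds of Lemma \ref{l.tight} give uniform integrability, and hence the second part of the theorem.

Now suppose only Assumption \ref{A2}. For $R>|X_0|$, multiply the coefficients by a smooth compactly supported function equal to $1$ on $\{|x|\le R+2\}$. The new coefficients satisfy Assumption \ref{A3}. Denote the corresponding processes by $\tilde X,\tilde X^n,\tilde U^n,\tilde U$, using the same $B$ for all $R$. Put
\[
\theta_R=\inf\{t:|X_t|\ge R\}\wedge T,\qquad\Omega_R=\Big\{\sup_{t\le T}|X_t|<R\Big\}.
\]
Then $\PP(\Omega_R)\to1$, and $\theta_R=T$ on $\Omega_R$.

By Lemma \ref{l.gronwall}(ii), $X=\tilde X$ on $[0,\theta_R]$. By the same lemma, $\tilde U$ agrees on $[0,\theta_R]$ with the process $\tilde U$ built from any larger radius, and with any continuous adapted solution of \eqref{limit}. So these processes patch together to the unique such solution $U$, and $U=\tilde U$ on $\Omega_R$.

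The scheme evaluates the coefficients and their derivatives only at its own grid values. By locality and induction over the grid intervals, $X^n=\tilde X^n$ on the event $\{\sup_t|\tilde X^n_t|\le R+1\}$. Therefore
\[
\PP(U^n\neq\tilde U^n)\le\PP(\Omega_R^c)+\PP\Big(\sup_{t\le T}|\tilde X^n_t-\tilde X_t|>1\Big),
\]
and the last probability tends to $0$ by Lemma \ref{l.tight}. For bounded $Y$ and bounded continuous $f$, the first part of the proof now gives
\[
\limsup_{n\to\infty}\big|\E[Yf(U^n)]-\E[Yf(U)]\big|\le4\|Y\|_\infty\|f\|_\infty\,\PP(\Omega_R^c).
\]
Letting $R\to\infty$ completes the proof.\qed

\subsection{Proof of Theorem \ref{t.sharp}}\label{s35}

Two forests are \emph{isomorphic} if there is a bijection between their vertices that preserves labels and parents. Since $\nabla^q\sigma_j$ is symmetric, $F_{j,\tau}$ depends only on the isomorphism class of $\tau$.

\begin{lem}\label{l.indep}
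Let $H\ne1/2$, and let $(z_\tau)_{\tau\in\FF_N}$ be real numbers that are equal for isomorphic forests. If $\sum_{\tau,\tau'}c_{\tau\tau'}z_\tau z_{\tau'}=0$, then $z_\tau=0$ for all $\tau$.
\end{lem}

\begin{proof}
The quadratic form equals $\int_0^1\E\big[(\sum_\tau z_\tau(\xi_\tau(u)-a_\tau))^2\big]\dd u$. So there is $u\in(0,1)$ for which $\sum_\tau z_\tau\xi_\tau(u)$ is almost surely constant.

For a vertex $a$ of a forest, let $j(a)$ be its label and $\pi(a)$ its parent. Roots have $\pi(a)=0$, and we put $v_0=u$. If $\tau\in\FF_k$, then $\xi_\tau(u)$ lies in the sum of the Wiener chaoses of orders at most $k$. Its component of order $k$ is the multiple integral, over $(\R\times\{1,\dots,m\})^k$, of
\[
f_\tau\big((v_a,i_a)_a\big)=\prod_a\Delta(v_{\pi(a)},v_a)\,\one_{\{i_a=j(a)\}} .
\]
This follows by induction from \eqref{trees} and two standard facts \cite[Sections 1.1.2 and 1.3]{Nua}. First, the highest component of a product of multiple integrals is the integral of the tensor product of their kernels. Second, the It\^o integral of an adapted process raises the order of each chaos component by one, the integration variable becoming an additional variable of the kernel.

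It follows that the symmetrization of $\sum_\tau z_\tau f_\tau$ vanishes almost everywhere. Fix labels $i=(i_1,\dots,i_N)$ and evaluate it on the simplex $u=v_0>v_1>\dots>v_N>0$. There $\Delta(v_b,v_a)=K_H(v_b-v_a)$, which is zero unless $b<a$.

Let $\Pi$ be the set of maps $\pi:\{1,\dots,N\}\to\{0,\dots,N-1\}$ with $\pi(a)<a$. A pair $(\pi,i)$ describes a labelled forest on the vertex set $\{1,\dots,N\}$. Let $z(\pi,i)$ be the value of $z$ on its isomorphism class. Let $e(\pi,i)\ge1$ be the number of pairs consisting of a forest $\tau\in\FF_N$ and an isomorphism from $\tau$ onto $(\pi,i)$. We obtain
\begin{equation}\label{simplex}
\sum_{\pi\in\Pi}e(\pi,i)\,z(\pi,i)\prod_{a=1}^N(v_{\pi(a)}-v_a)^{H-1/2}=0
\end{equation}
almost everywhere on the simplex, and hence everywhere on it by continuity.

The products in \eqref{simplex} are linearly independent. To see this, fix $v_1,\dots,v_{N-1}$ and suppose that
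\[
\sum_{b=0}^{N-1}y_b(v_b-v)^{H-1/2}=0\qquad\text{for }0<v<v_{N-1}.
\]
Differentiate in $v$ and let $v\uparrow v_{N-1}$. Since $H\neq1/2$ and $H-3/2<0$, this forces $y_{N-1}=0$. By analyticity the identity then extends to $v<v_{N-2}$, and repeating the argument gives $y_b=0$ for all $b$. Thus the part of \eqref{simplex} with any prescribed value of $\pi(N)$ vanishes separately. Cancelling its last factor and using induction on $N$ proves the independence.

Hence $z(\pi,i)=0$ for all $\pi$ and $i$. Every forest is isomorphic to some $(\pi,i)$, because its vertices can be numbered with parents before children.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Write $U_t=\int_0^tK_H(t-s)\dd\Psi_s$, where
\[
\Psi_t=\sum_{j=0}^m\int_0^t\nabla\sigma_j(X_s)U_s\dd W^j_s+\Phi_t,\qquad
\Phi_t=\sum_{j=0}^m\sum_{\tau\in\FF_N}\int_0^tF_{j,\tau}(X_s)\dd V^{j,\tau}_s .
\]
The stochastic Fubini theorem, after stopping, gives
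\[
\int_0^tU_s\dd s=\int_0^tK_H(t-s)\Psi_s\dd s .
\]
The Riemann--Liouville integral is injective on continuous functions. So almost surely on $\{U\equiv0\}$ we have $\Psi\equiv0$, and then $\Phi\equiv0$ by locality.

The quadratic variation of the $k$th coordinate of $\Phi$ is
\[
\sum_{j=1}^m\int_0^t\Big(\mu^k_j(X_s)^2+\sum_{\tau,\tau'}c_{\tau\tau'}F^k_{j,\tau}(X_s)F^k_{j,\tau'}(X_s)\Big)\dd s ,
\]
and it vanishes on this event. By continuity and Lemma \ref{l.indep}, $F_{j,\tau}(X_s)=0$ there for all $s$, all $\tau\in\FF_N$ and all $j\ge1$. On this event $\Phi_t$ therefore reduces to $\int_0^t\mu_0(X_s)\dd s$, so $\mu_0(X_s)=0$ as well. Thus $X$ stays in $\mathcal Z$.

Conversely, let $\theta=\inf\{t:X_t\notin\mathcal Z\}\wedge T$. The process $\Phi$ vanishes on $[0,\theta]$. Lemma \ref{l.gronwall}(ii), applied with $\theta\wedge\theta_R$ for each $R$, gives $U=0$ on $[0,\theta]$. This proves the equality of events.

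The last two assertions follow from Theorem \ref{t.main}. Indeed, $\sup_t|U^n_t|$ converges in law to $\sup_t|U_t|$, and moments are lower semicontinuous under convergence in law.
\end{proof}

\subsection{Proof of Corollary \ref{c.milstein}}

Put
\[
\xi^i(u)=\int_{-\infty}^u\Delta(u,v)\dd\mathsf W^i_v,\qquad\zeta^{ki}(u)=\int_{-\infty}^u\Delta(u,v)\xi^i(v)\dd\mathsf W^k_v .
\]
By \eqref{mvn} and polarization, $\E[\xi^i(u)\xi^{i'}(v)]=\delta_{ii'}\varphi(u,v)$. In particular $\varphi(u,u)=\kappa u^{2H}$ for $0\le u<1$.

The set $\FF_2$ consists of the chains $[ki]$, with root labelled $k$ and leaf labelled $i$, and of the pairs $(ki)$ of isolated vertices. For these,
\[
F_{j,[ki]}=A_{jki},\quad\xi_{[ki]}=\zeta^{ki},\qquad F_{j,(ki)}=\tfrac12G_{jki},\quad\xi_{(ki)}=\xi^k\xi^i .
\]
Hence $a_{[ki]}=0$ and $a_{(ki)}=\delta_{ki}\kappa/(2H+1)$. This gives $\mu_j=\frac{\kappa}{2(2H+1)}G_j$.

Fix $u$ and let $Y^i_v=\int_{-\infty}^v\Delta(u,r)\dd\mathsf W^i_r$. It\^o's formula gives
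\[
\xi^k(u)\xi^i(u)=\int_{-\infty}^u\Delta(u,v)\big(Y^i_v\dd\mathsf W^k_v+Y^k_v\dd\mathsf W^i_v\big)+\delta_{ki}\varphi(u,u),
\]
and $\E[\xi^i(v)Y^{i'}_v]=\delta_{ii'}\varphi(u,v)$ for $v\le u$. Write $\chi=\delta_{kk'}\delta_{ii'}+\delta_{ki'}\delta_{ik'}$. The It\^o isometry and the formula for Gaussian fourth moments yield
\begin{gather*}
c_{[ki][k'i']}=\alpha\,\delta_{kk'}\delta_{ii'},\qquad c_{[ki](k'i')}=\beta\chi,\\
c_{(ki)(k'i')}=2\gamma\chi+\kappa^2\Big(\frac1{4H+1}-\frac1{(2H+1)^2}\Big)\delta_{ki}\delta_{k'i'} .
\end{gather*}
The last bracket equals $4H^2/((4H+1)(2H+1)^2)$.

Clearly $\alpha>0$. The Cauchy--Schwarz inequality in $L^2(\dd u\otimes\dd\PP)$, applied to $\zeta^{11}(u)$ and $\frac12(\xi^1(u)^2-\varphi(u,u))$, gives $\beta^2\le\alpha\gamma$. So the Brownian motion of Theorem \ref{t.main} can be realized as
\begin{align*}
B^{j,[ki]}&=\sqrt\alpha\,B^{jki},\\
B^{j,(ki)}&=\frac\beta{\sqrt\alpha}\big(B^{jki}+B^{jik}\big)+\sqrt{\gamma-\beta^2/\alpha}\,\big(\bar B^{jki}+\bar B^{jik}\big)+\frac{2H\kappa\,\delta_{ki}}{(2H+1)\sqrt{4H+1}}\,\hat B^j ,
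\end{align*}
since these processes have the covariances just computed. Substituting in \eqref{limit} and using $G_{jki}=G_{jik}$ gives \eqref{limit2}.\qed

\end{document}
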